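# A short proof of Langley's theorem on escape to infinity in finite time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Langley proved that if $f$ is transcendental and meromorphic in the plane with finitely many poles, then $\dot z=f(z)$ has infinitely many trajectories that tend to infinity in finite increasing time. We give a short elementary proof, which applies at any isolated essential singularity. We rescale the equation towards $\dot\zeta=e^\zeta$ and apply Bieberbach's inequality $|a_2|\le 2$ to a time-$t$ map. We also give a short proof of Langley's companion theorem on logarithmic singularities.

## 1. Introduction

Consider the equation
$$\dot z=f(z) \tag{1}$$
in real time. A *trajectory* is a solution on its maximal interval of existence $(\alpha,\beta)$, with values in the open set where $f$ is holomorphic. We identify solutions that differ by a shift of time, so distinct trajectories are disjoint. A trajectory *tends to infinity in finite increasing time* if $\beta<\infty$ and $z(t)\to\infty$ as $t\uparrow\beta$.

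**Theorem 1.** *Let $f$ be holomorphic on an open set $G\subseteq\mathbb C$ containing $\{|z|\ge R\}$ for some $R>0$, and let $f$ have an essential singularity at $\infty$. Then (1) has infinitely many pairwise disjoint trajectories that tend to infinity in finite increasing time.*

This includes every transcendental meromorphic function in the plane with finitely many poles: take $G$ to be the complement of the poles. That case is Langley's main theorem [6, Theorem 1.1].

**Theorem 2** (Langley [6, Theorem 1.3]). *Let $f$ be meromorphic on a domain $\Omega\subseteq\mathbb C$. Suppose that $f=e^F$ on a domain $U\subseteq\Omega$, where $F$ maps $U$ conformally onto a half-plane $H=\{\operatorname{Re}v>\log M\}$, $M>0$. Then (1) has infinitely many pairwise disjoint trajectories such that $\beta<\infty$ and, for every compact $K\subset\Omega$, we have $z(t)\in U\setminus K$ for all $t$ close to $\beta$.*

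When $\Omega=\mathbb C$, the hypothesis holds for every neighbourhood $U$ of a logarithmic singularity of $f^{-1}$ over $\infty$, and the trajectories tend to infinity within $U$. This is [6, Theorem 1.2]. Theorems 1 and 2 therefore contain all three theorems of [6].

### Previous work

Needham and King [9] showed that a pole of $f$ at infinity of order $d\ge2$ gives $d-1$ trajectories that tend to infinity in finite increasing time. Langley [6] settled the transcendental case, and showed that such trajectories need not exist if $f$ has infinitely many poles. He later showed that for entire $f$ they are rare in the sense of measure, although there can be uncountably many [7].

Alvarez-Parrilla and Muciño-Raymundo [1] obtain infinitely many incomplete trajectories near an essential singularity of a more general vector field. There "incomplete" means $(\alpha,\beta)\ne\mathbb R$, which does not specify the direction of time.

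The only earlier proof of [6, Theorem 1.1] that I know is the original one. It starts from the Wiman–Valiron theorem [5, Theorem 10] and integrates $1/f$ asymptotically. A chain of six lemmas then constructs certain arcs and analyses the first return of the flow to them. Finally, trajectories that end at poles are discarded using the local structure of the flow there.

### What is new

The contribution is the proofs, together with the modest extension of the main theorem to arbitrary isolated essential singularities.

* The first-return analysis is replaced by one application of Bieberbach's inequality to a time-$t$ map.
* Wiman–Valiron theory is not used. The weak substitute that we need is proved in full by maximising one explicit function.
* No analysis at zeros or poles is needed.
* For Theorem 2, a connectedness argument on an interval replaces the asymptotic evaluation and inversion of the time integral.

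The starting point is the classical proof that a complete holomorphic vector field on $\mathbb C$ is affine, because its time-$t$ maps are injective entire functions. Bieberbach's inequality makes that argument local.

### Tools

Besides basic complex analysis, we use four textbook facts. The first three concern $\dot z=g(z)$, with $g$ holomorphic on an open set; see [2, Chapter 1] and [4, Chapters II and V]. The *lifetime* $T(p)\in(0,\infty]$ is the forward existence time of the solution with $z(0)=p$.

**(A) Time-$t$ maps.** For $t>0$, the map $z(0)\mapsto z(t)$ is holomorphic and injective on the open set $\{T>t\}$.

**(B) Continuation.** If $T(p)<\infty$, then as $t\uparrow T(p)$ the solution eventually stays outside any given compact subset of the domain of $g$.

**(C) Continuous dependence.** Let $g_n\to g$ locally uniformly. Suppose that the solutions for $g$ starting in a compact set $K$ exist on a compact time interval $J\ni0$. Then so do the solutions for $g_n$ when $n$ is large, and they converge to those for $g$ uniformly on $K\times J$. Solutions also depend continuously on the initial point, uniformly on compact time intervals.

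**(D) Bieberbach's inequality** [3, Theorem 2.2]. If $h$ is holomorphic and injective on the disc $|z-p|<r$, then $|h''(p)/h'(p)|\le4/r$.

Locally uniform convergence $g_n\to g$ includes the requirement that each compact subset of the domain of $g$ lies in the domain of $g_n$ for large $n$.

## 2. Proof of Theorem 1

After scaling $z$, we may assume that $R=1$.

**Lemma.** *There are nonconstant complex affine maps $A_n$ and positive numbers $\tau_n\to0$ such that, locally uniformly on $\mathbb C$,*
$$A_n(\zeta)\to\infty\qquad\text{and}\qquad g_n(\zeta):=\frac{\tau_n}{A_n'}\,f(A_n(\zeta))\to e^\zeta .$$

*Proof.* Let $n\ge1$. Since the singularity is essential, $|f(z)||z|^{-n}$ is unbounded on $|z|\ge1$. Also $(1-\frac nk\log|z|)^k\to|z|^{-n}$ as $k\to\infty$. So we can choose an integer $k\ge n$ such that the maximum of
$$W(z)=|f(z)|\Bigl(1-\frac nk\log|z|\Bigr)^k\qquad\text{on the annulus }1\le|z|\le e^{k/n}$$
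exceeds $n$. Let $a$ be a point where the maximum is attained, and put
$$N=\frac{n}{1-\frac nk\log|a|}\ge n .$$
The quantities $k,a,N$ depend on $n$. From $1-x\le e^{-x}$ and $W(a)>n$ we get $|f(a)|>n|a|^n$. In particular $f(a)\to\infty$, so $a\to\infty$ as $n\to\infty$.

Put $z=a(1+\zeta/N)$ and $x=N\log|1+\zeta/N|$. Then
$$1-\frac nk\log|z|=\frac nN\Bigl(1-\frac xk\Bigr).$$
For $\zeta$ in any fixed compact set, $x\to\operatorname{Re}\zeta$ uniformly, and $z$ lies in the annulus when $n$ is large. The inequality $W(z)\le W(a)$ then shows that $E_n(\zeta):=f(a(1+\zeta/N))/f(a)$ satisfies
$$|E_n(\zeta)|\le\Bigl(1-\frac xk\Bigr)^{-k}=e^{\operatorname{Re}\zeta}+o(1)$$
uniformly on that set. By Montel's theorem, a subsequence of $(E_n)$ converges locally uniformly to an entire function $E$ with $|E(\zeta)e^{-\zeta}|\le1$ and $E(0)=1$. By Liouville's theorem, $E(\zeta)=e^\zeta$.

Finally, write $a/(Nf(a))=\tau_ne^{i\gamma_n}$ with $\tau_n>0$ and $|\gamma_n|\le\pi$, and set
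$$A_n(\zeta)=a\Bigl(1+\frac{\zeta+i\gamma_n}{N}\Bigr).$$
Then $\tau_n<1/n^2$ and $A_n\to\infty$ locally uniformly. Along the subsequence, $g_n(\zeta)=e^{-i\gamma_n}E_n(\zeta+i\gamma_n)\to e^\zeta$ locally uniformly. ∎

We regard $g_n$ as defined on all of $A_n^{-1}(G)$. The substitution $z(\tau_nt)=A_n(\zeta(t))$ is then a bijection between the trajectories of
$$\dot\zeta=g_n(\zeta) \tag{2}$$
and those of (1). It multiplies lifetimes by $\tau_n$.

Fix a positive integer $q$. It suffices to find $q$ distinct trajectories of the required kind. For $j=1,\dots,q$, let $\Delta_j$ be the open disc with centre $2\pi ij$ and radius $1$. The limit equation $\dot\zeta=e^\zeta$ has, for each initial point $p\in\overline{\Delta_j}$, the solution
$$\zeta(t)=2\pi ij-\operatorname{Log}(e^{-p}-t). \tag{3}$$
Here $\operatorname{Log}$ is the principal logarithm, and the formula is valid as long as $\operatorname{Re}(e^{-p}-t)>0$. Each of the following three assertions holds for all sufficiently large $n$.

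**Step 1. Each $\Delta_j$ contains a point $p_j$ whose lifetime under (2) is less than $1$.**

By (3), the time-$\frac56$ map of the limit equation is defined near $2\pi ij$, and is given there by
$$h(p)=2\pi ij-\operatorname{Log}\bigl(e^{-p}-\tfrac56\bigr).$$
We compute
$$h'(p)=\frac{6}{6-5e^p},\qquad \frac{h''(p)}{h'(p)}=\frac{5e^p}{6-5e^p},\qquad \frac{h''(2\pi ij)}{h'(2\pi ij)}=5 .$$
By (C), the time-$\frac56$ maps $h_n$ of (2) converge to $h$ uniformly on a small disc about $2\pi ij$. Hence $|h_n''/h_n'|>4$ at $2\pi ij$ for large $n$.

If every point of $\Delta_j$ had lifetime at least $1$, then $h_n$ would be holomorphic and injective on all of $\Delta_j$, by (A). This contradicts (D).

**Step 2. The points $p_1,\dots,p_q$ lie on distinct trajectories of (2).**

For $p\in\overline{\Delta_j}$, the number $e^{-p}$ lies in the sector $|\arg w|\le1$. So does $e^{-p}-t$ for all $t\le0$. The solution (3) therefore exists and satisfies $|\operatorname{Im}\zeta(t)-2\pi j|\le1$ for all $t\le0$.

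By (C), for large $n$ every solution of (2) starting in $\overline{\Delta_j}$ satisfies
$$|\operatorname{Im}\zeta(t)-2\pi j|<2\qquad(-1\le t\le0).$$
It therefore meets no $\Delta_l$ with $l\ne j$ during that time.

Suppose that $p_l$ preceded $p_j$ on one trajectory, with $l\ne j$. The travel time would be less than the lifetime of $p_l$, hence less than $1$. We have just excluded this.

**Step 3. The trajectory of (1) through $A_n(p_j)$ tends to infinity in finite increasing time.**

Let $C=\max_{1\le|z|\le2}|f(z)|$. Take $n$ so large that $\tau_n<1/C$ and $|A_n|>2$ on all the discs $\Delta_j$. The solution starting at $A_n(p_j)$ has lifetime less than $\tau_n$, while crossing the annulus $1\le|z|\le2$ takes time at least $1/C$. So the solution stays in $|z|>1$. By (B), it eventually stays outside each compact annulus $1\le|z|\le r$. Hence it tends to infinity.

Since $q$ was arbitrary, Theorem 1 is proved. ∎

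## 3. Proof of Theorem 2

As in [6], put $\phi=F^{-1}:H\to U$ and substitute $z=\phi(v)$. Equation (1) becomes
$$\dot v=\frac{e^v}{\phi'(v)}=e^{w(v)},\qquad w(v)=v-\log\phi'(v), \tag{4}$$
for a fixed branch of $\log\phi'$ on $H$. Put $c=8+\log M$. By (D),
$$|w'(v)-1|=|\phi''(v)/\phi'(v)|\le\tfrac12\qquad(\operatorname{Re}v\ge c). \tag{5}$$

Write $w=\sigma+i\theta$ with $\sigma,\theta$ real, and consider the pairwise disjoint sets
$$S_j=\{v:\operatorname{Re}v\ge c,\ |\theta(v)-2\pi j|\le\pi/4\},\qquad j\in\mathbb Z .$$
Along a solution of (4) we have $\dot w=w'(v)e^w$. So (5) gives $|e^{-\sigma}\dot w-e^{i\theta}|\le\frac12$ when $\operatorname{Re}v\ge c$. Since $\frac1{\sqrt2}-\frac12>\frac15$, the following hold in $S_j$:
$$\operatorname{Re}\dot v\ge\frac{|\dot v|}{\sqrt2}>0,\qquad \frac{d}{dt}e^{-\sigma}<-\frac15,\qquad \pm\dot\theta>0\ \text{ where }\theta=2\pi j\pm\frac\pi4. \tag{6}$$

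**Some solution stays in $S_j$.** On the line $v=c+iy$ we have $\partial\theta/\partial y=\operatorname{Re}w'\ge\frac12$. So this line meets $S_j$ in a compact segment $I$, with one endpoint on each of the two sides $\theta=2\pi j\pm\pi/4$. By the first inequality in (6), a solution starting on $I$ can leave $S_j$ only through these sides.

Let $I^+$ and $I^-$ be the sets of points of $I$ whose forward solutions meet a side, and do so first on the side with sign $+$ and $-$ respectively. Meeting a side at time $0$ is allowed. These sets are disjoint, and each contains an endpoint of $I$. By the last inequality in (6), a solution that meets a side crosses it transversally, so both sets are open in $I$ by continuous dependence.

Since $I$ is connected, some point of $I$ belongs to neither set. Its solution $v_j(t)$ stays in $S_j$ throughout its lifetime $T_j$.

**These solutions give distinct trajectories with finite lifetime.** Since $e^{-\sigma}>0$, the second inequality in (6) gives $T_j<\infty$. By the first, $\operatorname{Re}v_j(t)$ is increasing. If it were bounded, the same inequality would give the path finite length and keep it in a compact subset of $H$, contrary to (B). Hence $z_j(t)=\phi(v_j(t))\in U$ satisfies
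$$|f(z_j(t))|=e^{\operatorname{Re}v_j(t)}\to\infty\qquad(t\uparrow T_j). \tag{7}$$
So $z_j$ cannot be continued to time $T_j$ as a solution of (1), and is a final segment of a trajectory. These final segments lie in the disjoint sets $\phi(S_j)$. Any two final segments of one trajectory overlap, so the trajectories are distinct.

**They leave every compact subset of $\Omega$.** Otherwise $z_j(t)$ has a limit point $p\in\Omega$ as $t\uparrow T_j$. By (7), $p$ is a pole of $f$, say of order $m\ge1$. Take a disc in $\Omega$ centred at $p$, containing no other pole, on which $|f|>M$. It contains a point $z_0\in U$, and $z_0\ne p$.

Continue $F=\log f$ from $z_0$ once anticlockwise round the circle $|z-p|=|z_0-p|$. Its values stay in $H$, so the identity $\phi(F(z))=z$ persists. On return, $F$ has changed by $-2\pi im$. Thus
$$\phi(F(z_0)-2\pi im)=z_0=\phi(F(z_0)),$$
contradicting the injectivity of $\phi$. ∎

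## 4. Credit for the ideas

Seeking escaping trajectories near points of maximum modulus is Langley's idea. The change of variable (4) and the use of Bieberbach's inequality in (5) also come from [6].

The exponential limit in the Lemma is a known qualitative consequence of the theories of Wiman–Valiron [5] and Macintyre [8]. Its proof here uses the familiar device of rescaling at a weighted maximum, as in Zalcman's lemma [11]. The connectedness argument in Section 3 is the simplest case of Ważewski's principle [10]. None of these results is assumed in the proofs above.

## References

1. A. Alvarez-Parrilla and J. Muciño-Raymundo, *Geometry of transcendental singularities of complex analytic functions and vector fields*, Complex Manifolds (2024), doi:10.1515/coma-2024-0005; arXiv:2205.13588.
2. E. A. Coddington and N. Levinson, *Theory of Ordinary Differential Equations*, McGraw-Hill, 1955.
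3. P. L. Duren, *Univalent Functions*, Springer, 1983.
4. P. Hartman, *Ordinary Differential Equations*, Wiley, 1964.
5. W. K. Hayman, *The local growth of power series: a survey of the Wiman–Valiron method*, Canad. Math. Bull. 17 (1974), 317–358.
6. J. K. Langley, *Trajectories escaping to infinity in finite time*, Proc. Amer. Math. Soc. 145 (2017), 2107–2117; arXiv:1507.02861.
7. J. K. Langley, *Complex flows, escape to infinity and a question of Rubel*, Ann. Fenn. Math. 47 (2022), 885–894; arXiv:2105.05452.
8. A. J. Macintyre, *Wiman's method and the "flat regions" of integral functions*, Quart. J. Math. Oxford 9 (1938), 81–88.
9. D. J. Needham and A. C. King, *On meromorphic complex differential equations*, Dynam. Stability Systems 9 (1994), 99–122.
10. T. Ważewski, *Sur un principe topologique de l'examen de l'allure asymptotique des intégrales des équations différentielles ordinaires*, Ann. Soc. Polon. Math. 20 (1947), 279–313.
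11. L. Zalcman, *A heuristic principle in complex function theory*, Amer. Math. Monthly 82 (1975), 813–817.
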